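\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Uniqueness in the Riemann problem for Newtonian and relativistic
fluids with a general equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a borderline case of equality, the equations of state
for which every Riemann problem of the Euler equations has at most one
admissible self-similar solution without vacuum. The criterion is a single
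inequality behind each admissible shock. It is the same for Newtonian flow
and for relativistic flow with tangential velocities. No convexity is
assumed, and the sufficiency part allows the jumps of the sound speed that
occur at equilibrium phase transitions. As a consequence, Smith's medium
condition yields uniqueness without convexity. We also find its relativistic
form and prove that this form is necessary and sufficient for classical gases.
\end{abstract}

\noindent\textbf{Key words.} Riemann problem, uniqueness, nonconvex equation
of state, composite waves, phase transitions, relativistic Euler equations

\noindent\textbf{AMS subject classifications.} 35L65, 35L67, 35Q31, 76L05, 76Y05

\section{Introduction}

The subject of this paper is the uniqueness of solutions to the Riemann
problem for a compressible fluid with data of arbitrary size. For a smooth
and convex Newtonian equation of state, Smith \cite{Smith} found the exact
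condition for uniqueness in 1979. Many closures in use are neither smooth nor
convex, and many are relativistic. We look for a criterion that covers these
closures and can be tested on single shocks. The following subsections
describe the problem, the earlier results, and our method.

\subsection{Riemann problems for real materials}

The classical theory of Bethe \cite{Bethe} and Weyl \cite{Weyl} assumes convex
isentropes. Each acoustic wave is then a single shock or a single
rarefaction. Convexity fails in dense vapors and at phase boundaries, where
the sound speed also jumps \cite{MP}. It fails as well in models of dense
nuclear matter \cite{IMSA}. An acoustic wave may then consist of any number of
shocks, fans and constant states, and it may contain expansive shocks and
compressive fans. In relativistic flow the wave curves depend, in addition,
on the tangential velocity \cite{PMM}.

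Exact solvers for such materials assemble a wave curve arc by arc and
intersect it with the curve of the opposite family \cite{MV,FQ,BSM}. To know
that the result is the only admissible solution, one must know that the
construction misses no wave and that the curves meet only once.
Thermodynamic stability does not guarantee this.

\subsection{Existing uniqueness results and their limitations}

Write $v$ and $e$ for the specific volume and energy, $\gamma$ for the
adiabatic exponent and $\Gamma$ for the Gr\"uneisen coefficient. Smith
\cite{Smith} considered smooth convex closures with $\Gamma>0$ and gas-like
asymptotics. He proved that uniqueness for all data is equivalent to the
\emph{medium condition}
\begin{equation}\label{eq:smith}
  \partial_vp(v,e)\le\frac{p^2}{2e},
  \qquad\text{that is,}\qquad \Gamma\le\gamma+\frac{pv}{2e}.
\end{equation}
Without convexity, Wendroff \cite{Wendroff} constructed composite waves, and
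Liu \cite{Liu75} proved uniqueness for smooth closures under the stronger
hypothesis $0<\Gamma<\gamma$. The work closest to ours is that of Menikoff
and Plohr \cite{MP}. They related \eqref{eq:smith} to the monotonicity of the
arcs of a wave curve and described how the arcs fit together near a loss of
convexity or a phase boundary. Their analysis anticipates the Newtonian part
of Theorem~\ref{thm:medium}(a) for wave curves built from finitely many arcs.
General theories that need no such structure are restricted to smooth fluxes
and small data \cite{BB}.

For relativistic fluids, large-data theorems are available for particular
genuinely nonlinear closures without tangential velocity. These include linear
pressure laws \cite{ST}, the polytropic gas \cite{Chen}, and monatomic and
diatomic Synge gases \cite{RXZ}; see \cite{LP} for a recent viscous
construction. The elementary wave curves with tangential velocity and their
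monotonicity were studied in \cite{PMM,RZP}, with the ideal gas as the test
case. We are not aware of a sharp uniqueness criterion for nonconvex
closures, or of a relativistic version of Smith's theorem even for convex ones.

\subsection{Present approach and main contributions}

We represent an entire acoustic wave by one curve in the pressure--enthalpy
plane. Each ray of the wave determines a parabola tangent to this curve. A
continuation argument in this family of parabolas compares the wave with a
single shock, without identifying its elementary pieces. In Taub's variables,
the relativistic curves coincide with those of an auxiliary Newtonian fluid.
The two problems differ only in their velocity jumps, and one explicit
identity compares these. The main contributions are the following.
\begin{itemize}
\item[--] Theorem~\ref{thm:suff} proves existence, uniqueness and continuous
dependence if a strict inequality holds behind every admissible shock. The
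closure need only be locally Lipschitz, and solutions may contain infinitely
many elementary waves.
\item[--] Theorem~\ref{thm:nec} shows that uniqueness for all data forces the
corresponding non-strict inequality, for sonic shocks as well as for Lax shocks.
\item[--] Theorem~\ref{thm:medium} removes convexity and smoothness from the
sufficiency part of Smith's theorem, and extends both parts of that theorem to
relativistic flow.
\item[--] The criterion is verified for the van der Waals fluid with Maxwell's
construction and for a class of hybrid closures of neutron-star matter.
\end{itemize}

\subsection{Paper organization}

Section~\ref{sec:prelim} fixes the notation and states the three theorems.
Section~\ref{sec:left} lists the assumptions on the closure, describes all left
waves and compares them. Section~\ref{sec:matching} matches left and right
waves and completes the proofs. Section~\ref{sec:examples} treats examples, and
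Section~\ref{sec:conclusion} records what remains open.

\section{Preliminaries and notation}\label{sec:prelim}

We treat in parallel the Newtonian system
\begin{equation}\tag{N}\label{eq:N}
  \partial_t\rho+\partial_x(\rho u)=0,\quad
  \partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\quad
  \partial_t\big(\rho(e+\tfrac12u^2)\big)
  +\partial_x\big(\rho u(h+\tfrac12u^2)\big)=0
\end{equation}
and the relativistic system
\begin{equation}\tag{R}\label{eq:R}
  \partial_\alpha(\rho u^\alpha)=0,\qquad
  \partial_\alpha\big(\rho h\,u^\alpha u^\beta+p\,\eta^{\alpha\beta}\big)=0 .
\end{equation}
Here $v=1/\rho$ and $h=e+pv$. In \eqref{eq:R} the metric is
$\eta=\operatorname{diag}(-1,1,1,1)$, the four-velocity $u^\alpha$ is a
future-directed unit vector, $e$ includes the rest energy, $h>0$, and all
unknowns depend on $(t,x)$ only. Following \cite{Taub,Thorne,PMM}, we set
\begin{align*}
  \text{in \eqref{eq:N}:}&\quad H=h,\quad V=v,\quad \theta=u;\\
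  \text{in \eqref{eq:R}:}&\quad H=\tfrac12h^2,\quad V=hv,\quad
  hu^\alpha=(g\cosh\theta,\ g\sinh\theta,\ J),\quad g^2=2H+|J|^2 .
\end{align*}
A state is $W=(p,H,\theta,J)$, where $J\in\mathbb R^2$ carries the tangential
velocity and is omitted for \eqref{eq:N}. In both systems $dH=V\,dp$ along
isentropes. The equation of state is a relation $V=\cV(p,H)>0$ on an open set
$\cD\subset(0,\infty)\times\mathbb R$, and we abbreviate
\[
  a:=\partial_H\cV,\qquad K:=-\big(\partial_p\cV+\cV\,\partial_H\cV\big).
\]
Let $\gamma=-(v/p)\,\partial_vp|_{\text{isentrope}}$ and
$\Gamma=v\,\partial_ep|_v$, and let $c$ be the sound speed. From
$\partial_hv|_p=\Gamma/(\gamma p)$ one obtains
\begin{equation}\label{eq:dictionary}
  \begin{aligned}
  \text{in \eqref{eq:N}:}&\quad a=\frac{\Gamma}{\gamma p},&
  K&=\frac{V}{\gamma p},& c^2&=\gamma pv;\\
  \text{in \eqref{eq:R}:}&\quad a=\frac{\Gamma+c^2}{\gamma p},&
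  K&=\frac{V(1-c^2)}{\gamma p},& c^2&=\frac{\gamma pv}{h}.
  \end{aligned}
\end{equation}
Thus $K>0$ expresses hyperbolicity and, for \eqref{eq:R}, causality.
Assumptions (A1) and (A2) of Section~\ref{sec:assumptions} are in force
throughout. They require that $\cV$ be locally Lipschitz, that $K$ be positive,
and that isentropes extend to all pressures.

\subsection{A review of shocks and admissible solutions}

Consider a discontinuity with mass flux $m\ne0$ and put $k:=m^{-2}$. Give the
index $0$ to the state ahead of it and the index $1$ to the state behind it. Its
\emph{Rayleigh parabola} is
\begin{equation}\label{eq:rayleigh}
  R(P):=H_0+V_0(P-p_0)-\tfrac k2(P-p_0)^2 .
\end{equation}
In both systems the thermodynamic jump conditions read $H_1=R(p_1)$ and
$V_1=R'(p_1)$; we rederive them in Section~\ref{sec:waves}.

\begin{definition}[Admissibility]
Two states with $p_1\ne p_0$ that satisfy these conditions for some $k>0$ form
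an \emph{admissible shock} if, for all $P$ between $p_0$ and $p_1$,
\begin{equation}\label{eq:chord}
  (P,R(P))\in\cD,\qquad (p_1-p_0)\,\big(R'(P)-\cV(P,R(P))\big)\ge0 .
\end{equation}
An \emph{admissible solution} of the Riemann problem with data $W^\rL,W^\rR$ is
a weak solution $W(\xi)$, $\xi=x/t$, with the following properties. It has
one-sided limits in the state space at every point. It equals $W^\rL$ for
$\xi<-\xi_0$ and $W^\rR$ for $\xi>\xi_0$, for some $\xi_0>0$, with $\xi_0<1$ in
\eqref{eq:R}. Each of its discontinuities with $m\neq0$ is an admissible shock.
\end{definition}

We take $W$ to be right-continuous. Vacuum is not a state, so admissible
solutions contain none. Condition \eqref{eq:chord} is the usual chord condition
for viscous shock layers without heat conduction \cite{Wendroff,Liu76,MP}. In
such a layer $P$ is the total normal stress, and $R'-\cV$ has the sign of its
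viscous part. The condition implies that the entropy does not decrease.

\subsection{Strategy and main results}

For an admissible shock, $M^2:=m^2K$ is the squared Mach number behind it. In
\eqref{eq:R} this number is formed with proper speeds. For a $C^1$ closure our
criterion is
\[
  a\,(p_1-p_0)<1+M^2\qquad\text{at the state behind the shock.}
\]
On a regular arc of a Newtonian Hugoniot curve, this is the familiar condition
that the velocity jump grow with the shock speed \cite{Smith,MP}. We show that
it controls all composite waves, in both systems. For a Lipschitz closure it
takes the form
\begin{equation}\tag{C}\label{eq:C}
  \operatorname*{ess\,lim\,sup}_{(p,H)\to(p_1,H_1)}
  \Big(a(p,H)\,(p_1-p_0)-m^2K(p,H)\Big)<1 .
\end{equation}
At a phase boundary, this means that the inequality holds on both sides.

\begin{theorem}[Sufficiency]\label{thm:suff}
Assume that every admissible shock satisfies \eqref{eq:C}. Then every Riemann
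problem for \eqref{eq:N}, respectively \eqref{eq:R}, has at most one admissible
solution.

Assume also the growth condition {\rm(A3)}. Then the pressure function
$f(\,\cdot\,;W)$ defined in \eqref{eq:f} is continuous, strictly increasing and
unbounded above on $(0,\infty)$, and a solution exists if and only if
\begin{equation}\label{eq:novacuum}
  f(0+;W^\rL)+f(0+;W^\rR)<\theta^\rL-\theta^\rR .
\end{equation}
It has bounded variation and depends continuously on the data in
$L^1_{\rm loc}$.
\end{theorem}

Inequality \eqref{eq:novacuum} is the usual no-vacuum condition.

\begin{theorem}[Necessity]\label{thm:nec}
Assume that every Riemann problem for \eqref{eq:N}, respectively \eqref{eq:R},
has at most one admissible solution. Then
\[
  a(p_1,H_1)\,(p_1-p_0)\le1+m^2K(p_1,H_1)
\]
for every admissible shock such that $\cV$ is $C^1$ near $(p_1,H_1)$.
\end{theorem}

The third theorem replaces \eqref{eq:C} by a pointwise condition. Set
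$H_*:=\inf_{\cD}H$ and $E:=H-pV-H_*$. We will see that $E\in(0,\infty]$.

\begin{theorem}[Medium condition]\label{thm:medium}
{\rm(a)} Every admissible shock satisfies \eqref{eq:C} if
\begin{equation}\tag{M}\label{eq:M}
  -\frac KV\;\le\;a\;\le\;\frac1p+\frac{pK}{2E}
  \qquad\text{almost everywhere in }\cD .
\end{equation}

{\rm(b)} Suppose that the closure is \emph{classical} in the following sense:
\begin{itemize}
\item[--] $\cV$ is $C^1$ and $a\ge0$;
\item[--] $(V,p)\in(0,\infty)^2$ are global coordinates on $\cD$, and $E\to0$
as $p\to0$ at fixed $V$;
\item[--] every solution of the jump conditions with $p_1>p_0$ is an admissible
shock.
\end{itemize}
Then \eqref{eq:M} holds if and only if every Riemann problem has at most one
admissible solution.
\end{theorem}

The hypotheses of (b) are modeled on Smith's. The last of them is the
conclusion of the Bethe--Weyl theory for convex closures
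\cite{Bethe,Weyl,Thorne}. For \eqref{eq:N} with the normalization $H_*=0$ we
have $E=e$, and \eqref{eq:M} is \eqref{eq:smith} together with $\Gamma\ge-1$.
For \eqref{eq:R}, with $h_*=\inf h$, formula \eqref{eq:dictionary} turns
\eqref{eq:M} into
\begin{equation}\label{eq:relmedium}
  -1\;\le\;\Gamma\;\le\;\gamma-c^2+\frac{(1-c^2)\,pvh}{h^2-2pvh-h_*^2}.
\end{equation}

\section{Comparison principles for the left wave}\label{sec:left}

We first introduce a class of curves in the $(p,H)$-plane and show that they
correspond exactly to the left waves. We then compare two such curves. Right
waves are obtained by the reflection $x\mapsto-x$, $\theta\mapsto-\theta$.

\subsection{Assumptions on the equation of state}\label{sec:assumptions}

\begin{itemize}
\item[(A1)] $\cV$ is locally Lipschitz. Near each point of $\cD$, the function
$K$ is bounded below almost everywhere by a positive constant.
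\item[(A2)] If $(p,H)\in\cD$ and $H'>H$, then $(p,H')\in\cD$. Every isentrope,
that is, every solution of $dH/dp=\cV(p,H)$, extends within $\cD$ to all
$p\in(0,\infty)$.
\item[(A3)] $e\to\infty$ as $p\to\infty$, uniformly over the states on or above
any given isentrope.
\end{itemize}
Assumption (A3) is used only for existence. We will differentiate $\cV$ along
Lipschitz curves as if it were $C^1$. Each inequality obtained in this way
rests on a bound for $\nabla\cV\cdot\nu$ that holds almost everywhere near a
point, for all $\nu$ near a fixed vector. Such a bound passes to the
mollifications of $\cV$, and hence to the increments of $\cV$ along the curve.
For example, (A1) shows that isentropes are strictly concave.

\subsection{Wave paths}

Fix $(p_0,H_0)\in\cD$. Let $\eps=1$ for compression and $\eps=-1$ for
expansion, write $P=p_0+\eps z$ with $z\ge0$, and put
\[
  F(z,y):=\eps\,\cV(p_0+\eps z,y),\qquad b:=F(0,H_0).
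\]
Then
\begin{equation}\label{eq:F}
  F_y=\eps a,\qquad F_z+FF_y=-K .
\end{equation}
All strengths $Z$ and $\bar Z$ below are such that the pressure remains
positive. Let $Y$ be the isentrope, $Y'=F(z,Y)$, $Y(0)=H_0$. By (A2) and the
concavity of $Y$, the set
\[
  \Omega_Z:=\{(z,y):0\le z\le Z,\ Y(z)\le y\le H_0+bz\}
\]
is a compact subset of the domain of $F$.

\begin{definition}[Wave path]
A \emph{path} of strength $Z>0$ is a function $y\in C^1[0,Z]$ with $y(0)=H_0$
and graph in the domain of $F$, such that $y'$ is the least concave majorant of
$z\mapsto F(z,y(z))$ on $[0,Z]$. A point at which $y'=F(z,y)$ is an
\emph{equilibrium point}. The nondecreasing function $\kappa:=-y''$ is the
\emph{curvature}.
\end{definition}

Equivalently, $y'$ is concave, $y'\ge F(z,y)$, both endpoints are equilibrium
points, and $y'$ is affine on each interval free of equilibrium points. In
particular, a path that is cut off at a positive equilibrium point is again a
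path. Describing waves by an envelope fixed point is an idea of Bianchini and
Bressan \cite{BB}, who used it for small amplitudes.

\begin{lemma}\label{lem:paths}
For every $Z$ there is a path of strength $Z$. Every path of strength at most
$Z$ lies in $\Omega_Z$ and satisfies $c_Z\le\kappa\le C_Z$. The constants are
positive and locally uniform in $(p_0,H_0,Z)$. A sequence of paths whose
initial states converge in $\cD$ and whose strengths converge to $Z$ has a
subsequence that converges in $C^1$, after rescaling the intervals, to a path.
\end{lemma}

\begin{proof}
\emph{Bounds.} A path satisfies $y'\ge F(z,y)$, so $y\ge Y$. Let $c_0>0$ be a
lower bound for $K$ near its graph, and let $z_1>0$ be an equilibrium point. As
$z\uparrow z_1$, formula \eqref{eq:F} gives
\[
  y'(z)-y'(z_1)\ge F(z,y(z))-F(z_1,y(z_1))\ge(c_0-o(1))(z_1-z).
\]
Hence $\kappa(z_1-)\ge c_0$. Either such points accumulate at $0$, or $\kappa$
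is constant up to the first one. In both cases $\kappa\ge c_0$. Thus $y'\le b$,
the graph lies in $\Omega_Z$, and $c_0$ can be chosen to depend on $\Omega_Z$
only. Moreover $|y'|\le\max_{\Omega_Z}|F|$. So $F(z,y(z))$ is uniformly
Lipschitz, and so is its concave majorant $y'$. This bounds $\kappa$ from above.
The last assertion follows from the Arzel\`a--Ascoli theorem, because taking
the concave majorant is continuous in the maximum norm.

\emph{Existence.} Consider the compact convex subset of $C[0,Z]$ formed by the
Lipschitz functions with $y(0)=H_0$ and $\min_{\Omega_Z}F\le y'\le b$. Map $y$
to the function with initial value $H_0$ whose derivative is the least concave
majorant of
\[
  \min\big\{b,\ F\big(z,\max(y(z),Y(z))\big)\big\}.
\]
Schauder's theorem gives a fixed point $y$. Its derivative is nonincreasing,
with $y'(0)=b$. Suppose that $y'=b$ on a maximal interval $[0,z_1]$ with
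$z_1>0$. The majorant touches at $z_1$, so $F(z_1,H_0+bz_1)\ge b$. However,
$b-F(z,H_0+bz)$ vanishes at $0$ and, by \eqref{eq:F}, increases strictly near
each of its zeros. It is therefore positive for $z>0$, a contradiction.

Hence $y'<b$ on $(0,Z]$, and the truncation at $b$ is inactive. Wherever $y<Y$
we now have $y'\ge F(z,Y)=Y'$. So $y\ge Y$, and $y$ is a path.
\end{proof}

To a path we associate the nondecreasing, right-continuous function
\[
  s(k):=\big|\{z\in(0,Z):\kappa(z)\le k\}\big|,\qquad k>0,
\]
which is the generalized inverse of $\kappa$. Both $s(k-)$ and $s(k)$ are
equilibrium points, since $\kappa$ is constant near every other point. By
comparing second derivatives,
\begin{equation}\label{eq:y}
  y(z)=H_0+bz-\frac12\int_0^\infty\big(z-s(k')\big)_+^2\,dk' .
\end{equation}
We define the \emph{tangent parabolas} of the path by
\begin{equation}\label{eq:r}
  r_k(z):=H_0+bz-\frac12\int_0^k\big(z-s(k')\big)^2\,dk' .
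\end{equation}
A prime on $r_k$ denotes the derivative in $z$. We have $r_k''=-k$ and
\begin{equation}\label{eq:touch}
  r_k=y\quad\text{and}\quad r_k'=y'\qquad\text{on }[s(k-),s(k)].
\end{equation}

\subsection{Left waves and their velocity jumps}\label{sec:waves}

Label the rays by $\zeta=\xi$ in \eqref{eq:N} and by
$\zeta=\operatorname{artanh}\xi$ in \eqref{eq:R}. The mass flux through a ray is
\[
  m=\frac{\theta-\zeta}{V}\quad\text{in \eqref{eq:N}},\qquad
  m=\frac{g\sinh(\theta-\zeta)}{V}\quad\text{in \eqref{eq:R}}.
\]
Put $I:=p+m^2V$ and $B:=H+\frac12m^2V^2$. In the frame of the ray, the fluxes
of mass, normal momentum, energy and tangential momentum are
\begin{equation}\label{eq:fluxes}
  (m,\ I,\ mB)\quad\text{in \eqref{eq:N}},\qquad
  \big(m,\ I,\ m\sqrt{2B+|J|^2},\ mJ\big)\quad\text{in \eqref{eq:R}}.
\end{equation}
Write either system as $\partial_t\mathbf U+\partial_x\mathbf F=0$. Then
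$\mathbf F-\xi\mathbf U$ is the image of \eqref{eq:fluxes} under an invertible
linear map that depends smoothly on $\zeta$.

Call a quantity $X(\zeta,W)$ \emph{frozen} along $W(\cdot)$ if
$X(\zeta,W(\zeta))$ is locally Lipschitz, with derivative equal almost
everywhere to the partial derivative $\partial_\zeta X$ at fixed $W$. Smooth
functions of $\zeta$ and of frozen quantities are frozen. The weak formulation
$(\mathbf F-\xi\mathbf U)'=-\mathbf U$ says precisely that the fluxes
\eqref{eq:fluxes} are frozen.

In particular $m$ is frozen. Since $\partial_\zeta m<0$, it decreases strictly
from $+\infty$ to $-\infty$ and has a single zero $\zeta_c$. We call the part
$\zeta<\zeta_c$ of an admissible solution a \emph{left wave}. We use the same
term for any weak solution on such a half-line that is constant near $-\infty$,
has one-sided limits up to $\zeta_c$, has admissible jumps, and satisfies
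$m(\zeta_c-)=0$. At $\zeta_c$ we have $\theta=\zeta_c$, and the only nonzero
flux is $p$. Hence \emph{admissible solutions are exactly the pairs of a left
and a right wave that end at the same $p$ and the same $\theta$.}

In a left wave, $k=m^{-2}\in(0,\infty)$ is an increasing, locally bi-Lipschitz
function of $\zeta$. We use it as the independent variable. Then
$\theta-\zeta=\Psi(H,V,k)$, where
\[
  \Psi=\frac{V}{\sqrt k}\quad\text{in \eqref{eq:N}},\qquad
  \Psi=\operatorname{arsinh}\frac{V}{g\sqrt k}\quad\text{in \eqref{eq:R}}.
\]
Moreover
\[
  R_k(P):=B-\tfrac k2(I-P)^2=H+V(P-p)-\tfrac k2(P-p)^2
\]
is the Rayleigh parabola of the state on the ray $k$. For $m>0$ the fluxes are
frozen if and only if $m,I,B,J$ are. The weak formulation is therefore
equivalent to the local Lipschitz continuity of $J$, $R_k$ and $\zeta$, together with
\begin{equation}\label{eq:frozen}
  \frac{dJ}{dk}=0,\qquad
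  \partial_kR_k(P)=-\tfrac12\big(P-p(k)\big)^2,\qquad
  \frac{d\zeta}{dk}=-(\partial_k\Psi)\big(H(k),V(k),k\big).
\end{equation}
The continuity of $R_k$ gives the jump conditions stated after
\eqref{eq:rayleigh}. The next proof tests the wave against a constant pressure,
in the manner of Kruzhkov's entropies \cite{Kruzhkov}.

\begin{lemma}\label{lem:monotone}
The pressure is monotone in every left wave.
\end{lemma}

\begin{proof}
Otherwise there are $k_1<k_2<k_3$ such that $p(k_2)$ lies strictly above both
$p(k_1)$ and $p(k_3)$, or strictly below both. We treat the first case; the
second follows by reversing the inequalities. Choose $P$ slightly below
$\sup_{[k_1,k_3]}p$. Let $(\alpha,\beta)\subset(k_1,k_3)$ be a component of the
open set $\{k:\min(p(k-),p(k))>P\}$. On this interval $p(k)-P$ is positive and
as small as we please. Thus
\[
  \chi(k):=R_k'(P)-\cV(P,R_k(P))
\]
is defined on $[\alpha,\beta]$. With a local Lipschitz constant $\Lambda$ of
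$\cV$, formula \eqref{eq:frozen} gives
\[
  \chi'\ge(p-P)-\tfrac\Lambda2(p-P)^2>0 .
\]
Now either $p(\alpha)=P$, or $p(\alpha-)\le P<p(\alpha)$. In the first case
$\chi(\alpha)=0$, and in the second $\chi(\alpha)\ge0$ by \eqref{eq:chord}.
Likewise $\chi(\beta)\le0$. This contradicts $\chi'>0$.
\end{proof}

\begin{proposition}\label{prop:bijection}
The nonconstant left waves issuing from $W_0$ correspond one-to-one to the
paths issuing from $(p_0,H_0)$ with $\eps=\pm1$. The state on the ray $k$ has
$p=p_0+\eps s(k)$, $H=y(s(k))$ and $J=J_0$.
\end{proposition}

\begin{proof}
Given a wave, Lemma~\ref{lem:monotone} allows us to write
$p(k)=p_0+\eps s(k)$, where $s$ vanishes for small $k$ and increases to some
$Z$. Integrating \eqref{eq:frozen} shows that $R_k(p_0+\eps z)$ is the parabola
\eqref{eq:r}. Define $y$ on $[0,Z)$ by \eqref{eq:y}. Then $y'$ is concave and
\eqref{eq:touch} holds.

Every $z\in[0,Z)$ lies in an interval $[s(k-),s(k)]$. On this interval $y'$ is
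affine, its endpoints are equilibrium points, and $y'\ge F(z,y)$ by
\eqref{eq:chord}. The functions $y$ and $y'$ are monotone, and the wave has a
limit at $\zeta_c$. Hence $y$ extends to a $C^1$ function with an equilibrium
point at $Z$. So $y$ is a path, and $s$ is the inverse of its curvature.

Conversely, given a path, define $p,H,J$ as stated. By \eqref{eq:touch}, the
Rayleigh parabola of this state is $r_k$, so the first two equations of
\eqref{eq:frozen} hold. The third equation determines an increasing function
$\zeta(k)$ with $\zeta=\theta_0-\Psi$ for small $k$. Set $\theta:=\zeta+\Psi$.
The state is constant for $k\ge C_Z$, and all jumps are admissible by
\eqref{eq:touch}. This is a left wave, and the two constructions are inverse to
each other.
\end{proof}

The paths depend on $\cV$ only. The choice of system and the value of $J$ enter
through the velocity. Define
\[
  G(y,q,k):=\sqrt k\quad\text{in \eqref{eq:N}},\qquad
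  G(y,q,k):=\frac{\sqrt{q^2+kg^2}}{g^2},\quad g^2=2y+|J|^2,
  \quad\text{in \eqref{eq:R}}.
\]
For $z\ge s(k)$, as long as $r_k$ stays in the domain of $F$, put
\begin{equation}\label{eq:Phi}
  \Phi(k,z):=\int_0^{s(k)}G(y,y',\kappa)+\int_{s(k)}^zG(r_k,r_k',k),
  \qquad
  \Phi[y]:=\int_0^ZG(y,y',\kappa).
\end{equation}

\begin{lemma}[Velocity jump]\label{lem:velocity}
The wave with path $y$ satisfies $\theta(k)=\theta_0-\eps\Phi(k,s(k))$ and ends
at $\theta=\theta_0-\eps\Phi[y]$. The function $\Phi(k,z)$ is a smooth function
of $z$ and of locally Lipschitz functions of $k$. With $d:=z-s(k)$, for almost
every $k$,
\begin{equation}\label{eq:key}
  \frac{d}{2k}\,\partial_z\Phi-\partial_k\Phi=
  \begin{cases}
    0&\text{in \eqref{eq:N}},\\[2pt]
    \dfrac{d\;r_k'(s(k))\,r_k'(z)}{2k\,g^2\sqrt{N}}&\text{in \eqref{eq:R}},
  \end{cases}
\end{equation}
where $g^2=2r_k(z)+|J|^2$ and $N=r_k'(z)^2+kg^2$.
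\end{lemma}

\begin{proof}
Let $\Theta(k,z):=\zeta(k)+\Psi(r_k(z),\eps r_k'(z),k)$. Differentiation gives
$\partial_z\Theta=-\eps G(r_k,r_k',k)$. By \eqref{eq:frozen}, the derivative
$\partial_k\Theta$ may be computed with the state on the ray $k$ held fixed. In
particular, it vanishes at $z=s(k)$. The graph of $s$, with its jumps filled in,
is a Lipschitz curve, and $k=\kappa(z)$ on it for almost every $z$. Integrating
$d\Theta$ along this curve, and then in $z$, yields
$\Theta=\theta_0-\eps\Phi$. This proves the first two assertions.

We now compute $\partial_k\Phi$ with the state at $s(k)$ fixed. In \eqref{eq:N}
it equals $d/(2\sqrt k)$, which gives \eqref{eq:key}. In \eqref{eq:R}, let $q$
and $g_s$ be the values of $r_k'$ and $g$ at $s(k)$. Then
\[
  g^2=g_s^2+2qd-kd^2,\qquad N=q^2+kg_s^2,\qquad G=\sqrt N/g^2,
\]
and
\[
  \partial_kG=\frac1{2\sqrt N}\Big(\frac{g_s^2}{g^2}+\frac{2Nd^2}{g^4}\Big)
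  =\frac{\partial}{\partial d}\,\frac{d\,(g_s^2+qd)}{2g^2\sqrt N}.
\]
Hence $\partial_k\Phi=d(g_s^2+qd)/(2g^2\sqrt N)$. Finally,
$N-k(g_s^2+qd)=q(q-kd)=r_k'(s(k))\,r_k'(z)$.
\end{proof}

\subsection{Comparison of two left waves}

In this subsection all paths have the same initial state, the same $\eps$, and
strength at most $\bar Z$. Let $\Lambda>0$ be a Lipschitz constant of $F$ on
$\Omega_{\bar Z}$, and put $\delta:=1/(2\Lambda)$. The first lemma does not use
\eqref{eq:C}. It says that two paths can separate only by one of them taking a
faster shock.

\begin{lemma}[Branching]\label{lem:branch}
Let the paths $y_1,y_2$, of strengths $Z_1,Z_2$, agree on a maximal interval
$[0,\tau]$ with $0\le\tau<\min(Z_1,Z_2)$. Put
$\bar\tau:=\min(\tau+\delta,Z_1,Z_2)$. Then $\tau$ is an equilibrium point.
After exchanging the indices if necessary, $y_2'>y_1'$ on $(\tau,\bar\tau]$,
and $y_2$ has no equilibrium point there.
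\end{lemma}

\begin{proof}
If $\tau$ were not an equilibrium point, both paths would continue along the
same parabola. Put $D:=y_2'-y_1'$. Call $z\in(\tau,\bar\tau]$ a \emph{record}
if $|D(z)|=\max_{[\tau,z]}|D|>0$. By the maximality of $\tau$, records
accumulate at $\tau$.

Let $z$ be a record with $D(z)>0$. At every equilibrium point $z'\in[\tau,z]$
of $y_2$,
\[
  D(z')\le F(z',y_2(z'))-F(z',y_1(z'))\le\Lambda\delta\,D(z)=\tfrac12D(z).
\]
So $z$ is not an equilibrium point of $y_2$. It lies between two consecutive
ones $\alpha<\beta$, with $\alpha\ge\tau$ and $D(\alpha)<D(z)$. On
$[\alpha,\min(\beta,\bar\tau)]$ the function $D$ is affine minus concave, hence
convex. It therefore increases to the right of $z$, and every point of
$[z,\min(\beta,\bar\tau)]$ is a record with $D>0$. The equilibrium point $\beta$
cannot be such a record, so $\beta>\bar\tau$.

The same argument applies to records with $D<0$, with the indices exchanged.
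Hence $D$ has the sign of $D(\bar\tau)$ at all records. Letting
$z\downarrow\tau$ through records proves the lemma.
\end{proof}

For a path $y$, let $w$ denote the function $\Phi$ of the auxiliary Newtonian
problem. Explicitly,
\[
  w(k,z)=\omega(k)+\sqrt k\,\big(z-s(k)\big)
  =\int_0^k\frac{z-s(k')}{2\sqrt{k'}}\,dk',
  \qquad \omega(k):=\int_0^{s(k)}\sqrt\kappa .
\]
The function $\omega$ is nondecreasing and right-continuous, and equals
$\omega_\infty:=\int_0^Z\sqrt\kappa$ for large $k$. The level curves of $w$ are
locally Lipschitz graphs $z(k)$ with
\begin{equation}\label{eq:level}
  \dot z=-\frac{d}{2k},\qquad d=z-s(k),
\end{equation}
where the dot denotes the derivative in $k$. The next lemma is the main step.
It states that a shock leaving a path along a tangent parabola cannot end
before its Newtonian velocity jump, counted from the initial state, exceeds that
of the whole path.

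\begin{lemma}[Tangent shocks]\label{lem:tangent}
Assume that every admissible shock satisfies \eqref{eq:C}. Let $y$ be a path, and set
\[
  \Sigma_k:=\{z\in(s(k),\bar Z]:w(k,z)\le\omega_\infty\},\qquad
  \varphi(k,z):=r_k'(z)-F(z,r_k(z)).
\]
Then $\varphi(k,\cdot)$ is defined and positive on $\Sigma_k$ for every $k>0$.
\end{lemma}

\begin{proof}
Call $k$ \emph{good} if the assertion holds for $k$. Large $k$ are good, because
$\Sigma_k$ is then empty. Suppose that some $k$ is not good, and let $k_*$ be the
supremum of such $k$.

\emph{Step 1: the limiting parabola.} For good $k$, the curve that follows $y$
up to $s(k)$ and then $r_k$ is a supersolution of $Y'=F(z,Y)$. So $r_k\ge Y$ on
$\Sigma_k$. Each interior point of $\Sigma_{k_*}$ belongs to $\Sigma_k$ for $k$
slightly above $k_*$. Passing to the limit and using (A2) and \eqref{eq:touch},
we find that
\begin{equation}\label{eq:limit}
  \varphi(k_*,\cdot)\text{ is defined and nonnegative on the interval }
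  [s(k_*-),s(k_*)]\cup\Sigma_{k_*}.
\end{equation}

\emph{Step 2: descent along level curves.} Let $z_*$ be a zero of
$\varphi(k_*,\cdot)$ in this interval. Let $s_*\le z_*$ be one of $s(k_*-)$ and
$s(k_*)$. We claim that $\varphi$ decreases strictly along every arc of a level
curve on which $d>0$ and $(k,z,s(k))$ stays close to $(k_*,z_*,s_*)$.

By \eqref{eq:r} and \eqref{eq:level}, the slope $r_k'(z)$ changes at the rate
$-d/2$, and the point $(z,r_k(z))$ moves with velocity
$-\frac d{2k}\,(1,\ r_k'+kd)$. With \eqref{eq:F} this gives
\begin{equation}\label{eq:descent}
  \dot\varphi=-\frac d2\Big(1+\frac Kk-\eps a\,d-\frac{\eps a\,\varphi}{k}\Big).
\end{equation}
The last term is small near $(k_*,z_*)$. If $z_*=s_*$, then $d$ is small as
well, and the bracket exceeds $1/2$. If $z_*>s_*$, then by \eqref{eq:limit} the
parabola $r_{k_*}$ on $[s_*,z_*]$ describes an admissible shock, with
$m^2=1/k_*$ and pressure jump $\eps(z_*-s_*)$. Condition \eqref{eq:C} for this
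shock bounds the bracket from below by a positive constant. The claim follows.

\emph{Step 3: $k_*$ is good.} Suppose that $\varphi(k_*,z_*)=0$ with
$z_*\in\Sigma_{k_*}$. For $k$ slightly above $k_*$, the level curve through this
point stays in $\Sigma_k$. Step 2 with $s_*=s(k_*)$ gives $\varphi<0$ there,
although these $k$ are good. This is a contradiction.

\emph{Step 4: all $k$ slightly below $k_*$ are good.} Otherwise the assertion
fails at points $z_n\in\Sigma_{k_n}$, with $k_n\uparrow k_*$ and $z_n\to z_*$.
The limit $z_*$ lies in the interval \eqref{eq:limit}. Since $\cD$ is open,
$\varphi(k_n,z_n)$ is defined for large $n$. Thus $\varphi(k_n,z_n)\le0$ and
$\varphi(k_*,z_*)=0$. Follow the level curve from $(k_n,z_n)$ up to
\[
  \hat k:=\min\big(k_*,\ \inf\{k:\omega(k)\ge w(k_n,z_n)\}\big)>k_n .
\]
On $[k_n,\hat k)$ we have $d>0$, and for large $n$ Step 2 applies with
$s_*=s(k_*-)$. So $\varphi<0$ at the endpoint $(\hat k,\hat z)$. But either
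$\hat z\in[s(\hat k-),s(\hat k)]$, or $\hat k=k_*$ and $\hat z\in\Sigma_{k_*}$.
In both cases $\varphi(\hat k,\hat z)\ge0$, by \eqref{eq:touch} or
\eqref{eq:limit}. This is again a contradiction.

Steps 3 and 4 are incompatible with the definition of $k_*$.
\end{proof}

\begin{proposition}[Ordering of left waves]\label{prop:order}
Assume that every admissible shock satisfies \eqref{eq:C}. Then any two distinct
paths can be labeled so that
\[
  Z_1<Z_2,\qquad \Phi[y_1]<\Phi[y_2],\qquad \kappa_1(0+)\ge\kappa_2(0+).
\]
\end{proposition}

\begin{proof}
This is clear if one path is a restriction of the other. Otherwise, label them
as in Lemma~\ref{lem:branch}. Then $y_2$ is a parabola, of curvature $k_0$ say,
from $\tau$ up to its next equilibrium point $\beta\le Z_2$. We have
$\kappa_1\le k_0$ on $(0,\tau)$. Since $y_2'>y_1'$ just beyond $\tau$, we also
have $\kappa_1>k_0$ on $(\tau,Z_1)$. In particular, the third inequality holds.

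Form $s$, $r_k$, $w$ and $\Phi(k,z)$ from $y_1$. Then $s(k_0)=\tau$, and
$r_{k_0}=y_2$ on $[\tau,\beta]$. So $\varphi(k_0,\beta)=0$, and
Lemma~\ref{lem:tangent} implies $w(k_0,\beta)>\omega_\infty$.

Let $z(k)$, $k\ge k_0$, be the level curve $w=\omega_\infty$. On it $d\ge0$, so
$z(k)$ is nonincreasing. It starts at $z(k_0)<\beta$ and equals $Z_1$ for large
$k$. Hence $Z_1<\beta\le Z_2$.

Along this curve, both $r_k'(s(k))$ and $r_k'(z(k))$ have the sign $\eps$. For
$\eps=1$ this follows from $r_k'\ge F>0$. For $\eps=-1$ it follows from
$r_k'(z)\le r_k'(s(k))<0$. By \eqref{eq:key} and \eqref{eq:level},
$\Phi(k,z(k))$ is therefore nonincreasing in $k$. We conclude that
\[
  \Phi[y_1]\le\Phi(k_0,z(k_0))<\Phi(k_0,\beta)\le\Phi[y_2].\qedhere
\]
\end{proof}

\section{Matching conditions}\label{sec:matching}

\subsection{Sufficiency of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
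By Lemma~\ref{lem:paths} and Proposition~\ref{prop:order}, for each
$p^*=p_0+\eps Z>0$ there is exactly one path $y$ that ends at the pressure $p^*$. Set
\begin{equation}\label{eq:f}
  f(p^*;W_0):=\eps\,\Phi[y],\qquad f(p_0;W_0):=0 .
\end{equation}
By Proposition~\ref{prop:order}, $f$ is strictly increasing in $p^*$. By
Section~\ref{sec:waves}, the admissible solutions correspond one-to-one to the
roots of
\begin{equation}\label{eq:match}
  f(p^*;W^\rL)+f(p^*;W^\rR)=\theta^\rL-\theta^\rR .
\end{equation}
This proves uniqueness.

Since the path is unique, the compactness in Lemma~\ref{lem:paths} shows that it
depends continuously in $C^1$ on $(p_0,H_0,p^*)$. Because $y'$ is concave, the
curvatures converge almost everywhere, and they are bounded. Hence $f$ is
jointly continuous; at $p^*=p_0$ this follows from the bounds alone.

Next we show that $f\to\infty$ as $p^*\to\infty$. In \eqref{eq:R} we have
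$G\ge y'/g^2=(\log g)'$ along the path. At its end $g\ge h\ge e\to\infty$ by
(A3), and the claim follows.

In \eqref{eq:N} we use the observation, also exploited in \cite{FM}, that the
total velocity jump dominates that of the outermost shock. Suppose that $f$
stays bounded as $Z\to\infty$. Since $f\ge Z\sqrt{\kappa(0+)}$, the number
$k:=\kappa(0+)$ tends to zero. Apply the lower bound of Lemma~\ref{lem:paths} to
the path cut off at an equilibrium point. It shows that the path has a first
positive equilibrium point $z_1$, and that $z_1\to\infty$. Across the shock on
$[0,z_1]$ we have $e_1-e_0=\frac12kz_1(2p_0+z_1)$. By (A3),
\[
  f^2\ge kz_1^2=\frac{2z_1\,(e_1-e_0)}{2p_0+z_1}\to\infty,
\]
a contradiction.

So \eqref{eq:match} has a root exactly when \eqref{eq:novacuum} holds, and the
root is continuous in the data. In each wave, $p$, $H$ and $\theta$ are
monotone and $J$ is constant, which bounds the variation. If the data converge,
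then $s(k)$ converges at its points of continuity, and $\zeta(k)$ converges
locally uniformly by \eqref{eq:frozen}. The solutions therefore converge
boundedly almost everywhere.
\end{proof}

\begin{remark}
The front of a nonconstant left wave is the ray
$\zeta=\theta^\rL-\Psi(H^\rL,V^\rL,\kappa(0+))$. By
Proposition~\ref{prop:order}, it moves monotonically outward as $p^*$ moves away
from $p^\rL$ in either direction. Any bracket for $p^*$ thus gives a guaranteed
bound on the extremal wave speeds.
\end{remark}

\subsection{Necessity of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
\emph{Step 1: paths are unique and ordered by velocity.} Fix $(p_0,H_0)$,
$\eps$ and $J$, and let $y_1\ne y_2$ be paths. Use these values of $p,H,J$ on
both sides, and choose $\theta^\rL-\theta^\rR=\eps(\Phi[y_1]+\Phi[y_2])$. If
$Z_1=Z_2$, the pairs $(y_1,y_2)$ and $(y_2,y_1)$ of left and right waves are two
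different solutions. If $\Phi[y_1]=\Phi[y_2]$, so are $(y_1,y_1)$ and
$(y_2,y_2)$.

Hence there is exactly one path $y_Z$ of each strength, and $Z\mapsto\Phi[y_Z]$
is injective. As above, $y_Z$ and $\Phi[y_Z]$ are continuous in $Z$. The latter
is positive and tends to zero with $Z$, so it is increasing. In \eqref{eq:R}
this holds for every $J$, and $|J|\,G\to\sqrt k$ locally uniformly as
$|J|\to\infty$. In both systems, therefore,
\begin{equation}\label{eq:Wmono}
  Z\mapsto\int_0^Z\sqrt{\kappa_Z}\quad\text{is nondecreasing.}
\end{equation}

\emph{Step 2: the leading curvature $\ell(Z):=\kappa_Z(0+)$ is nonincreasing.}
Lemma~\ref{lem:branch}, with $\bar Z=Z_1$ and $\tau=0$, gives the following fact
for any initial state:
\begin{equation}\label{eq:short}
  \begin{gathered}
  \text{if }Z<Z_1\text{ and }\ell(Z)<\ell(Z_1),\\
  \text{then }Z>\delta\text{ and }y_Z\text{ has no equilibrium point in }(0,\delta].
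  \end{gathered}
\end{equation}
Suppose that $Z_0<Z_1$ and $\ell(Z_0)<\ell_1:=\ell(Z_1)$. The function
$\ell(Z)=\inf_{z>0}(b-y_Z'(z))/z$ is upper semicontinuous. If $Z_n\to Z$ in
$(0,Z_1]$ and $\ell(Z_n)\to k<\ell_1$, then by \eqref{eq:short} $y_Z$ is a
parabola of curvature $k$ on $[0,\delta]$. Hence $\min(\ell,\ell_1)$ is
continuous on $(0,Z_1]$. It equals $\ell_1$ near $0$ and at $Z_1$.

Every $k\in(\ell(Z_0),\ell_1)$ is therefore the value of $\ell$ at two strengths
$Z'<Z''$. Both paths follow the parabola of curvature $k$ up to its first
positive equilibrium point $\beta\le Z'$. The part of $y_{Z''}$ beyond $\beta$
is a path issuing from the state at $\beta$, and its leading curvature is at
least $k$. By \eqref{eq:short} for that state, all sufficiently short paths
issuing from it also have leading curvature at least $k$. Appending them to the
parabola on $[0,\beta]$ produces paths. So $\ell=k$ on an interval of positive
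length. This cannot happen for uncountably many $k$, and Step 2 is proved.

\emph{Step 3: the inequality.} An admissible shock is a path $y_Z$ of constant
curvature $k=m^{-2}$. Put $A:=a(p_1-p_0)=ZF_y$, evaluated at its end, and
\[
  \psi(k',z):=b-k'z-F\big(z,\ H_0+bz-\tfrac12k'z^2\big).
\]
For $0<k'<k$ this function is defined on $[0,Z]$ by (A2). It is positive for
small $z>0$, because
\[
  \psi(k',z)\ge\psi(k,z)+(k-k')\,z\,\big(1-\tfrac12\Lambda z\big).
\]
A first zero $Z'\in(0,Z]$ would give a path with $\ell(Z')=k'<\ell(Z)$,
contrary to Step 2. So $\psi(k',\cdot)>0$ on $(0,Z]$. At the point $(k,Z)$, where
$\psi$ vanishes, we obtain
\[
  \partial_{k'}\psi=-Z\big(1-\tfrac12A\big)\le0,\qquad
  \partial_z\psi=K-k\le0 .
\]
The second inequality comes from \eqref{eq:chord}. If $K=k$, the first one is
the assertion $A\le2$.

If $K<k$, the implicit function theorem gives a zero $z(k')$ near $Z$, with
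\[
  \frac{dz}{dk'}(k)=-\frac{Z\,(1-A/2)}{k-K}.
\]
For $k'$ slightly below $k$, this zero exceeds $Z$ and is the first positive
zero of $\psi(k',\cdot)$. It is thus the strength of a path of constant
curvature $k'$. By \eqref{eq:Wmono}, $\sqrt{k'}\,z(k')\ge\sqrt k\,Z$.
Differentiating at $k'=k$ gives $k-K\le k(2-A)$, that is, $A\le1+K/k$.
\end{proof}

\subsection{The medium condition}

\begin{proof}[Proof of Theorem~\ref{thm:medium}]
The number $H-pV$ is the value at zero pressure of a tangent to a strictly
concave isentrope. It exceeds the limit of that isentrope as $p\to0$. So $E>0$.

(a) Consider first a compressive shock. If $H_*$ is finite, the jump conditions give
\begin{equation}\label{eq:hugoniot}
  E_1-E_0=\tfrac12(p_0+p_1)(V_0-V_1)=\tfrac k2(p_1^2-p_0^2).
\end{equation}
Hence $p(p_1-p_0)/(2E)<1/k$ near the end state. This inequality is trivial if
$E=\infty$. By \eqref{eq:M}, almost everywhere near the end state,
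\[
  a(p_1-p_0)-\frac Kk\le\frac{p_1-p_0}{p},
\]
and the right-hand side tends to $1-p_0/p_1<1$. For an expansive shock,
$V_1=V_0+k(p_0-p_1)>k(p_0-p_1)$. So $a(p_1-p_0)\le K(p_0-p_1)/V\le K/k$ near the
end state. In both cases \eqref{eq:C} holds.

(b) Sufficiency follows from (a) and Theorem~\ref{thm:suff}. For necessity, fix
a state with index $1$. As $p_0\to0$, the continuous function
\[
  V_0\mapsto E_1-E(V_0,p_0)-\tfrac12(p_0+p_1)(V_0-V_1)
\]
converges pointwise to $E_1-\frac12p_1(V_0-V_1)$. It therefore has zeros $V_0$
that tend to $V_1+2E_1/p_1$. By \eqref{eq:hugoniot} these zeros define admissible
shocks that end at the given state, with $k\to2E_1/p_1^2$.
Theorem~\ref{thm:nec} gives, in the limit, $ap_1\le1+Kp_1^2/(2E_1)$. This is the
upper bound in \eqref{eq:M}. The lower bound holds because $a\ge0$.
\end{proof}

\section{Illustrations}\label{sec:examples}

\subsection{The van der Waals fluid in phase equilibrium}

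Use the variables $(v,T)$, where $T$ is the temperature, and put
$C_v:=\partial_Te>0$. The standard identities
\[
  \Gamma=\frac{v\,\partial_Tp}{C_v},\qquad
  \frac{\gamma p}{v}=-\partial_vp+\frac{T(\partial_Tp)^2}{C_v},\qquad
  \partial_ve=T\partial_Tp-p
\]
show that $0<\Gamma\le\gamma$ whenever $\partial_vp\le0$ and $\partial_ve\ge0$.
For \eqref{eq:N}, this implies \eqref{eq:M}.

Take $p=\mathcal RT/(v-\beta)-\alpha/v^2$ and $e=c_vT-\alpha/v$, with arbitrary
positive constants, and apply Maxwell's construction. Then $\partial_vp\le0$.
In a pure phase $\partial_ve=\alpha/v^2$. In the mixture
$\partial_ve=\alpha/(v_lv_g)$, where $v_l$ and $v_g$ are the saturation volumes.
So \eqref{eq:M} holds.

It remains to check the assumptions. The quantities $\partial_vp$,
$\partial_Tp$ and $C_v$ are locally bounded, also at the critical point, where
$C_v$ has a finite jump. Moreover $C_v\ge c_v$ and $\partial_Tp\ge p/T$. Thus
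$a$, $K$ and $1/K$ are locally bounded off the saturation curve, across which
$\cV$ is continuous. This gives (A1). Pressure and entropy range over
$(0,\infty)\times\mathbb R$, and $h$ increases to infinity with the entropy,
which gives (A2). Above a given isentrope and at supercritical pressure we have
$p\le CT^{1+c_v/\mathcal R}$ and $e\ge c_vT-\alpha/\beta$, which gives (A3).

Theorem~\ref{thm:suff} therefore applies for every heat capacity. This includes
the large values for which the vapor is nonconvex, and it includes waves that
pass through the critical point.

\subsection{Relativistic closures}

\begin{lemma}
Condition \eqref{eq:relmedium} holds if $-1\le\Gamma\le\min(1,\gamma)$.
\end{lemma}

\begin{proof}
Put $\sigma:=pv/h$, so that $c^2=\gamma\sigma$. Since $E>0$, we have
$\sigma<1/2$. Dropping $h_*$ decreases the upper bound in
\eqref{eq:relmedium} to
\[
  \gamma(1-\sigma)+\frac{\sigma(1-c^2)}{1-2\sigma}
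  =\gamma+\frac{\sigma\big(1-\gamma(1-\sigma)\big)}{1-2\sigma}.
\]
If $\gamma(1-\sigma)\ge1$, the left side is at least $1$. Otherwise the right
side is at least $\gamma$.
\end{proof}

Hybrid closures for neutron-star matter have the form
\[
  p=p_c(\rho)+\Gamma\rho\,\big(e-e_c(\rho)\big),\qquad
  p_c=\rho^2e_c',\qquad e>e_c,
\]
with a constant $\Gamma\in(0,1]$ and a continuous, piecewise polytropic cold
pressure $p_c$. They are nonconvex wherever the polytropic exponent drops. Since
$\gamma p=\rho p_c'+(1+\Gamma)(p-p_c)$, the lemma applies whenever all exponents
are at least $\Gamma$. Every causal closure of this kind thus has at most one
admissible Riemann solution, for arbitrary tangential velocities.

If the pressure is a function of the energy density $\rho e$ alone, then
$\Gamma=c^2\le\min(1,\gamma)$. Under (A1) and (A2), uniqueness then holds with no
further condition, however the sound speed varies.

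\section{Conclusion}\label{sec:conclusion}

Uniqueness in the Riemann problem is governed by the inequality
$a(p_1-p_0)<1+M^2$ for single admissible shocks. Composite waves impose no
further condition. In Taub's variables the criterion is the same for Newtonian
and for relativistic flow, and it leads to the relativistic medium condition
\eqref{eq:relmedium}.

Some cases are not decided here. For a $C^1$ closure,
Theorems~\ref{thm:suff} and~\ref{thm:nec} leave open only the case in which all
admissible shocks satisfy the non-strict inequality and at least one attains
equality. The relativistic necessity proof uses large tangential velocities, so
a weaker condition may suffice for purely normal flow. Finally, we have not
treated solutions that contain vacuum, or triple points, where the sound speed
vanishes and (A1) fails.

\end{document}
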